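\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Eg}[theorem]{Example}

\begin{document}

\title[Transverse lines via one plane section]{Transverse lines to surfaces over finite fields\\ via one plane section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 14J70, 14G15}

\begin{abstract}
Asgarli, Duan and Lai showed that a smooth reflexive surface of degree $d$ in $\bP^3$ over $\bF_q$ has a transverse $\bF_q$-line once $q\geq\frac{3+\sqrt{17}}{4}d$. We give a short proof, based on B\'ezout's theorem in a single plane, which needs only $q\geq d$. For arbitrary smooth surfaces, the same argument lowers their bound $q\geq d^2$ to $q>\binom{d}{2}$.
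\end{abstract}

\maketitle

\section*{Introduction}

Over an infinite field, Bertini's theorem supplies a smooth projective variety with smooth linear sections of every dimension. Over $\bF_q$ there are only finitely many linear subspaces to try, and an example of Katz \cite{Katz} shows that every hyperplane may be tangent. One can respond by allowing sections of higher degree, as Poonen \cite{Poonen} does, or by asking that $q$ be large in terms of the degree of the variety, as Ballico \cite{Bal} does.

For lines, a linear bound on $q$ is often enough. A line is \emph{transverse} to a hypersurface of degree $d$ if the two have exactly $d$ geometric points in common. Asgarli \cite{Asg} found a transverse $\bF_q$-line to every smooth reflexive plane curve with $q\geq d-1$. Asgarli, Duan and Lai \cite[Theorem~0.1]{ADL} did the same for smooth reflexive surfaces in $\bP^3$, in odd characteristic, when $q\geq\frac{3+\sqrt{17}}{4}d\approx 1.78\,d$. The purpose of this note is to give a simpler proof of their theorem. The proof works in every characteristic and gives a better constant.

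\begin{theorem}\label{thm:main}
If $q\geq d$, then every smooth reflexive surface $S\subseteq\bP^3$ of degree $d$ over $\bF_q$ has a transverse $\bF_q$-line.
\end{theorem}

The only earlier proof of a linear bound for surfaces that we know is the one in \cite{ADL}, which counts the tangent $\bF_q$-lines in all of $\bP^3$. It intersects $S$ with three auxiliary surfaces and determines the one-dimensional part of the intersection, using the collinearity of Galois conjugates and the finiteness of the Gauss map. It then bounds the isolated points, brings in the Homma--Kim bound \cite{HK}, and solves a quartic inequality. Reflexivity enters through the Monge--Segre--Wallace theorem and a study of the Hessian.

We work instead inside one plane, with one auxiliary surface, and we do not need to determine any components. Apart from basic facts about varieties, the only tools are B\'ezout's theorem and Euler's identity. The main point is that the plane section need not be smooth. (The known criterion for a smooth section requires $q$ of order $d^2$ \cite{ADL2}.) It is enough that the plane be tangent at no $\bF_q$-point and avoid a short list of curves, and such a plane exists as soon as $q\geq d$.

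Several ingredients are borrowed. The count inside the plane adapts Asgarli's argument for smooth curves \cite{Asg}. That argument rests on the auxiliary polynomial of St\"ohr and Voloch \cite{SV} and its double vanishing at rational points; for surfaces, the latter computation appears in Berardini and Nardi \cite[\S2.1]{BN}. The forms we use in Sections~\ref{sec:classical} and~\ref{sec:arbitrary} are the forms $F_{1,0}$ and $F_{0,1}$ of \cite{ADL}. The device of comparing the number of $\bF_q$-planes with $\#S(\bF_q)$ occurs, for other purposes, in \cite[Proposition~3.3]{ADL} and \cite[\S2.2]{ADL3}.

As in \cite{ADL}, the theorem is deduced from a statement about \emph{Frobenius classical} surfaces, which we prove in Section~\ref{sec:classical}. Section~\ref{sec:reflexive} makes the deduction directly from the definition of reflexivity and completes the proof. Section~\ref{sec:arbitrary} records what the same argument gives for all smooth surfaces.

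\medskip

The next example, which is not used later, shows that for Frobenius classical surfaces the hypothesis $q\geq d$ cannot be relaxed to $q\geq d-2$.

\begin{Eg}[{\cite[Example~0.2]{ADL}}]
Suppose that $S$ has degree $q+2$ and contains all of $\bP^3(\bF_q)$. An $\bF_q$-line not lying in $S$ meets $S$ in each of its $q+1$ rational points. The one remaining intersection is rational too, so it repeats one of these, and the line is not transverse. Smooth surfaces of this kind were found by computer in \cite{ADL} for primes $q\leq 31$. They are Frobenius classical, because a smooth surface that is not has degree at most $q+1$ \cite[Theorem~1.6]{ADL3}.
\end{Eg}

\subsection*{Conventions}
Points and irreducible components are taken over $\overline{\bF_q}$, and $\Phi$ is the map raising coordinates to the $q$-th power. Subscripts on a polynomial denote partial derivatives. Throughout, $S=\{F=0\}\subseteq\bP^3$ is a smooth, hence irreducible, surface of degree $d$ over $\bF_q$. A line $L$ is \emph{tangent} to $S$ at $P\in S$ if $P\in L\subseteq T_PS$. Thus a line in $S$ is tangent at each of its points, and a line that is tangent nowhere is transverse. Since $\Phi(T_PS)=T_{\Phi(P)}S$, an $\bF_q$-line tangent at $P$ is also tangent at $\Phi(P)$.

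\section{Existence of transverse lines: Frobenius classical case}\label{sec:classical}

\begin{Def}
The surface $S$ is \emph{Frobenius classical} if $\Phi(P)\notin T_PS$ for some $P\in S$.
\end{Def}

A plane does not have this property, so $d\geq 2$ in this section.

\begin{theorem}\label{thm:classical}
If $S$ is Frobenius classical and $q\geq d$, then $S$ has a transverse $\bF_q$-line.
\end{theorem}

\subsection{The auxiliary form}

Assume the hypotheses of Theorem~\ref{thm:classical}, and put
\[
    G=X_0^qF_0+X_1^qF_1+X_2^qF_2+X_3^qF_3.
\]
For $P\in S$, the equation $G(P)=0$ says that $\Phi(P)\in T_PS$. Hence $G$ does not vanish identically on $S$, and $\Gamma=S\cap\{G=0\}$ is a curve. By B\'ezout's theorem, the degrees of its irreducible components add up to at most $d\cdot\deg G$. As $\deg G=q+d-1$ and $d\leq q$, we have
\begin{equation}\label{eq:degree}
    d\cdot\deg G<2q^2.
\end{equation}

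\begin{Lemma}\label{lem:G}
The form $G$ vanishes at every point where an $\bF_q$-line is tangent to $S$. Its restriction to $S$ vanishes to order at least $2$ at every $\bF_q$-point of $S$.
\end{Lemma}

\begin{proof}
If an $\bF_q$-line $L$ is tangent at $P$, then $\Phi(P)\in L\subseteq T_PS$, so $G(P)=0$.

Let $x\in\bF_q^4$ represent a point of $S$, with some coordinate $x_k=1$. Since $x_i^q=x_i$, Euler's identity gives $G(x)=d\cdot F(x)=0$ and
\[
    G_j(x)=\sum_i x_i^qF_{ij}(x)=(d-1)F_j(x)\qquad\text{for all }j.
\]
So in the chart $X_k=1$, the function $G-(d-1)F$ vanishes to order at least $2$ at this point.
\end{proof}

\subsection{Choice of the plane}

\begin{Lemma}\label{lem:plane}
There is an $\bF_q$-plane $H$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
    \item\label{H:points} $H\neq T_PS$ for every $P\in S(\bF_q)$, and
    \item\label{H:curves} every irreducible component of $\Gamma$ lying in $H$ is an $\bF_q$-line.
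\end{enumerate}
\end{Lemma}

\begin{proof}
At least $q^2$ points of $\bP^3(\bF_q)$ lie off $S$. This is clear if $S(\bF_q)$ is empty. Otherwise, fix $P\in S(\bF_q)$ and consider the $q^2$ lines over $\bF_q$ that pass through $P$ and are not in $T_PS$. Each meets $S$ in at most $d\leq q$ points, so each has an $\bF_q$-point off $S$, and these points are distinct. Since $\bP^3$ has as many $\bF_q$-planes as $\bF_q$-points, at least $q^2$ of these planes satisfy \ref{H:points}.

An $\bF_q$-plane that violates \ref{H:curves} contains a whole $\Phi$-orbit of components of $\Gamma$, of total degree at least $2$. By \eqref{eq:degree} there are fewer than $q^2$ such orbits. Each lies in at most one plane, because two planes share only a line. Hence fewer than $q^2$ of the $\bF_q$-planes violate \ref{H:curves}.
\end{proof}

\subsection{Estimate for the number of tangent lines in the plane}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
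Take $H$ as in Lemma~\ref{lem:plane}. For each $P\in S$,
\begin{equation}\label{eq:unique}
    \text{at most one $\bF_q$-line in $H$ is tangent to $S$ at $P$.}
\end{equation}
Indeed, if $P$ is an $\bF_q$-point, such a line equals $H\cap T_PS$ by \ref{H:points}. Otherwise it is the line joining $P$ to $\Phi(P)$.

Let $C$ be what remains of the plane curve $S\cap H$ after discarding the components that are $\bF_q$-lines. By \ref{H:curves}, $G$ vanishes identically on no component of $C$. Writing $m(P)$ for the intersection multiplicity of $C$ and $\{G=0\}$ at $P$, we get from B\'ezout's theorem and \eqref{eq:degree} that
\begin{equation}\label{eq:bezout}
    \sum_{P\in C}m(P)\leq d\cdot\deg G<2q^2.
\end{equation}

Let $L\subseteq H$ be an $\bF_q$-line, not contained in $S$, that is tangent to $S$ at a point $P$. By \eqref{eq:unique}, no discarded line passes through $P$, so $C$ coincides with $S\cap H$ near $P$. Lemma~\ref{lem:G} now gives $m(P)\geq1$, and $m(P)\geq2$ if $P$ is an $\bF_q$-point. If $P$ is not an $\bF_q$-point, then $\Phi(P)$ is a second point of tangency of $L$. In either case, the points of tangency of $L$ contribute at least $2$ to the sum \eqref{eq:bezout}. Different lines use different points by \eqref{eq:unique}, so there are fewer than $q^2$ such lines $L$.

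At most $d\leq q$ lines of $H$ are contained in $S$. Therefore fewer than $q^2+q$ of the $q^2+q+1$ lines over $\bF_q$ in $H$ are tangent to $S$, and the others are transverse.
\end{proof}

\section{Frobenius classicality of reflexive surfaces}\label{sec:reflexive}

If $S$ is a plane, then any $\bF_q$-line outside it is transverse. We therefore assume $d\geq2$.

\subsection{Preliminaries on duality}

The \emph{Gauss map} $\gamma\colon S\to(\bP^3)^*$ sends $P$ to $T_PS=[F_0(P):\dots:F_3(P)]$. It is not constant on any curve, since otherwise some $F_j$, a form of positive degree, would have no zero on that curve. So the \emph{dual variety} $S^*=\gamma(S)$ is an irreducible surface.

The \emph{conormal variety} of a surface $Y$ is the closure of the set of pairs $(Q,T_QY)$ with $Q$ a smooth point of $Y$. One calls $S$ \emph{reflexive} if the conormal varieties of $S$ and $S^*$ agree after the two factors are exchanged. Because $S$ is smooth, its conormal variety is the graph of $\gamma$. Thus, when $S$ is reflexive and $Q$ is a smooth point of $S^*$,
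\begin{equation}\label{eq:biduality}
    \text{the point }P=T_QS^*\in(\bP^3)^{**}=\bP^3\text{ lies on $S$, and }\gamma(P)=Q.
\end{equation}

\subsection{Proof of the main theorem}

\begin{Lemma}\label{lem:derivative}
Let $Y=\{E=0\}\subseteq\bP^3$, where $E$ is an irreducible form over $\overline{\bF_q}$. If $\sum_iX_iE_i^q$ vanishes on $Y$, then the tangent plane at every smooth point of $Y$ is defined over $\bF_q$.
\end{Lemma}

\begin{proof}
Write $\sum_iX_iE_i^q=RE$. Differentiating with respect to $X_j$ shows that $E_j^q=RE_j$ on $Y$. So at a smooth point, $[E_0:\dots:E_3]$ is fixed by $\Phi$.
\end{proof}

The next statement is the case of \cite[Theorem~4.5]{ADL} that we need; for curves it goes back to Hefez and Voloch \cite{HV}.

\begin{Prop}\label{prop:reflexive}
If $S$ is reflexive and $d\geq2$, then $S$ is Frobenius classical.
\end{Prop}

\begin{proof}
Suppose that $\Phi(P)\in T_PS$ for all $P\in S$. Write $S^*=\{E=0\}$ with $E$ irreducible, and let $Q=[y_0:\dots:y_3]$ be a smooth point of $S^*$. By \eqref{eq:biduality}, the point $P=[E_0(y):\dots:E_3(y)]$ lies on $S$ and has tangent plane $\sum_iy_iX_i=0$. This plane contains $\Phi(P)$, so $\sum_iy_iE_i(y)^q=0$. Smooth points are dense, so Lemma~\ref{lem:derivative} applies to $S^*$ and shows that $P$ is an $\bF_q$-point. Hence every smooth point of the surface $S^*$ lies in the finite set $\gamma(S(\bF_q))$, which is absurd.
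\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:reflexive} and Theorem~\ref{thm:classical}.

\section{Transverse lines without reflexivity}\label{sec:arbitrary}

Every smooth surface has a transverse $\bF_q$-line when $q\geq d^2$. This is \cite[Theorem~3.1]{ADL}, and a second proof is given in \cite{ADL2}. Changing the auxiliary form in Section~\ref{sec:classical} recovers this result with about half the bound.

\begin{theorem}\label{thm:arbitrary}
If $q>\binom{d}{2}$, then every smooth surface $S\subseteq\bP^3$ of degree $d$ over $\bF_q$ has a transverse $\bF_q$-line.
\end{theorem}

\begin{proof}
We may assume $d\geq2$, and we have $q\geq\binom d2+1\geq d$. Section~\ref{sec:classical} used only that $G$ is a form over $\bF_q$, not identically zero on $S$, for which \eqref{eq:degree} and the conclusions of Lemma~\ref{lem:G} hold. We check these properties for
\[
    G=X_0F_0^q+X_1F_1^q+X_2F_2^q+X_3F_3^q.
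\]
Since $\gamma(S)$ is infinite, Lemma~\ref{lem:derivative} shows that $G$ is not identically zero on $S$. Inequality \eqref{eq:degree} holds because
\[
    d\cdot\deg G=qd(d-1)+d\leq q(2q-2)+q<2q^2.
\]
If an $\bF_q$-line $L$ is tangent at $P$, then $P\in L\subseteq T_{\Phi(P)}S$, which says that $G(P)=0$. Finally, if $x\in\bF_q^4$ represents a point of $S$, then $G(x)=d\cdot F(x)=0$ and $G_j(x)=F_j(x)^q=F_j(x)$ for all $j$. As in Lemma~\ref{lem:G}, the restriction of $G$ to $S$ therefore vanishes to order at least $2$ at this point.
\end{proof}

\end{document}
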